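\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Si}{\Sigma}
\newcommand{\pSi}{{\partial\Sigma}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\cc}{\mathsf c}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Rea}{Re}

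\title[Degeneration of the flow to free boundary minimal surfaces]{Global existence and finite time degeneration for the flow to free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gradient flow of the half-energy constructed by Rupflin, Struwe and Wright exists until the domain metric degenerates. We show that closed geodesics never collapse in finite time, and that a geodesic arc can only collapse if a free boundary minimal disc forms in the thin strip around it. The flow is therefore global if its energy is at most the least area of such a disc, which is at least $\pi\reach(N)^2$ for a support manifold $N$. These bounds are optimal. For an explicit algebraic sphere $N\subset\R^3$ and every orientable domain of negative Euler characteristic, we construct smooth solutions that degenerate in finite time and whose energy exceeds the threshold by an arbitrarily small amount.
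\end{abstract}
\maketitle

\section{Introduction}
\subsection{The flow}
Let $N\subset\R^n$ be a smooth closed submanifold, and write $P_p$, $P_p^\perp$ for the orthogonal projections onto its tangent and normal spaces. Let $\Si$ be a compact connected orientable surface with boundary, other than the disc. The half-energy of $u\colon\pSi\to N$ with respect to a metric $g$ is
\[
E(u,g)=\frac12\int_\Si|du_g|_g^2\,dv_g,
\]
where $u_g$ is the harmonic extension of $u$. Non-constant critical points with respect to both variables are branched minimal surfaces that meet $N$ orthogonally. To find them, Rupflin, Struwe and Wright \cite{RSW} coupled Struwe's Plateau flow \cite{S} with an evolution of the metric:
\begin{equation}\label{flow}
\pt u=-P_u(\partial_{\nu_g}u_g),\qquad \pt g=\tfrac12P^H_g\big(k(u_g,g)\big).
\end{equation}
The metric has geodesic boundary and is hyperbolic, or flat with unit area if $\Si$ is a cylinder. Moreover $k(v,g)=v^*g_{\R^n}-\frac12|dv|_g^2g$, and $P_g^H$ is the $L^2$-projection onto the real parts of those holomorphic quadratic differentials that are real along $\pSi$.

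Their main result \cite[Theorem 1.3]{RSW} provides, for every such metric $g_0$ and every $u_0\in H^{1/2}(\pSi;N)$, a weak solution with non-increasing energy on a maximal interval $[0,T_\infty)$. For $t>0$ it is smooth except at finitely many times, at which minimal discs bubble off while $g$ remains Lipschitz in time. At regular times
\begin{equation}\label{decay}
-\frac{d}{dt}E(u,g)=D:=\norm{\pt u}^2_{L^2(\pSi,g)}+\norm{\pt g}^2_{L^2(\Si,g)}.
\end{equation}
If $T_\infty<\infty$, then $\inj(\Si,g(t))\to0$ as $t\uparrow T_\infty$. Whether and how this last alternative occurs is not decided in \cite{RSW}, and it is the subject of this paper.

\subsection{Related flows}
For the Teichm\"uller harmonic map flow of closed surfaces, finite time degeneration is impossible on tori \cite{DLL}; see \cite{LLZ} for a free boundary version on cylinders. In higher genus, Rupflin and Topping excluded it for targets without bubbles \cite{RT1}, and showed how to continue the flow if it does occur \cite{RT2,RT3}. Robertson and Rupflin \cite{RR} proved that it is forced when the image of a thin collar is stretched out fast enough. They obtained examples for the flow from hyperbolic cylinders by using a winding bubble in a warped product target.

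For \eqref{flow} there are three ways to degenerate. An interior closed geodesic, a boundary curve, or an \emph{arc}, by which we mean a simple geodesic segment orthogonal to $\pSi$ at both ends, may shrink to a point. We shall see that arcs behave differently from closed curves.

\subsection{Main results}
A \emph{minimal disc} is a non-constant smooth conformal harmonic map $\om\colon\overline\DD\to\R^n$ with $\om(S^1)\subset N$ and $P_\om\partial_r\om=0$ on $S^1$. Let $E_*(N)$ be the infimum of the energies of minimal discs. The reach of $N$ is the largest $R$ for which
\begin{equation}\label{reach}
|P_p^\perp(p'-p)|\le|p'-p|^2/(2R)\quad\text{for all }p,p'\in N,
\end{equation}
see \cite[Theorem 4.18]{F}. In Lemma \ref{lem:reach} we show that $E_*(N)\ge\pi\reach(N)^2$.

\begin{thm}\label{thm:1}
Let $(u,g)$ be a solution of \eqref{flow} as above, with initial energy $E_0$.
\begin{enumerate}
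\item If $\Si$ is a cylinder, then $T_\infty=\infty$.
\item If $\chi(\Si)<0$, the length of every simple closed geodesic of $\Si$, boundary curves included, satisfies $\ell(t)\ge e^{-Ct}\min(\ell(0),c)$. Here $c>0$ is universal and $C=C(N,\Si,E_0)$.
\item If $T=T_\infty<\infty$, then a finite number $\kappa\ge1$ of disjoint arcs collapse, with lengths $o(T-t)$. In the thin strip around each of them a minimal disc bubbles off along a sequence of times $t_j\uparrow T$. Away from the collapsing set, $g(t)$ converges smoothly and $u_g(t)$ weakly in $H^1_{loc}$. The limit surface is conformally a compact, possibly disconnected, bordered surface $\Si'$ with $2\kappa$ boundary points removed, and the limit map is the harmonic extension of some $u_T\in H^{1/2}(\partial\Si';N)$ with
\begin{equation}\label{loss}
E(u_T)+\kappa E_*(N)\le\lim_{t\uparrow T}E(u(t),g(t)).
\end{equation}
\item If $E_0\le E_*(N)$, and in particular if $E_0\le\pi\reach(N)^2$, then $T_\infty=\infty$ and the solution is smooth for all $t>0$.
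\end{enumerate}
\end{thm}

\begin{rmk}
As in \cite{RT3}, part (3) allows us to uniformise the components of $\Si'$ and to restart the flow on each of them. On discs we use \cite[Theorem 1.2]{S}, which is stated for $N$ with parallelisable normal bundle. For such $N$, all initial data thus give rise to a generalised solution on $[0,\infty)$, along which at most $E_0/E_*(N)$ arcs collapse.
\end{rmk}

Our second result shows that arcs do collapse, on every domain not covered by part (1), and that neither threshold in part (4) can be raised.

\begin{thm}\label{thm:2}
Let
\[
N=\{(w,z)\in\C\times\R:|w|^2=q(z)\},\qquad q(z)=1+20\big((z/20)^6-(z/20)^8\big).
\]
This is a smooth algebraic sphere with $\reach(N)=1$ and $E_*(N)=\pi$. For every $\Si$ with $\chi(\Si)<0$ and every $\delta>0$ there are smooth initial data with $E_0<\pi+\delta$ for which the solution of \eqref{flow} is smooth on $[0,T_\infty)$ and $T_\infty<\delta$. Exactly one arc collapses, and as $t\uparrow T_\infty$ its length satisfies, for some $c>0$,
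\begin{equation}\label{rate}
c\,\frac{T_\infty-t}{|\log(T_\infty-t)|^{20}}\le\ell(t)=o(T_\infty-t).
\end{equation}
\end{thm}

The idea of the construction is as follows. A thin strip is mapped close to a horizontal disc slightly above the waist $\{z=0\}$ of $N$. The disc slides towards the waist and drags the rest of the strip along, and the energy stored in this way makes the strip thinner. Because the waist is flat to high order, the height of the disc decays at most like a negative power of $|\log\ell|$. The process therefore continues, on the ever faster time scale $\ell$.

We do not decide whether degeneration occurs above the threshold for particular supports such as round spheres or Jordan curves, and we do not study the limit $t\to\infty$.

\textbf{Outline of the paper.} Section \ref{sect:metric} treats the metric and contains the proof of parts (1) and (2) of Theorem \ref{thm:1}. Section \ref{sect:map} provides estimates for harmonic functions with boundary values in $N$. We finish the proof of Theorem \ref{thm:1} in Section \ref{sect:long}, using a weighted energy in the spirit of \cite{RT1}, and prove Theorem \ref{thm:2} in Section \ref{sect:example}.

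From now on we write $u$ also for $u_g$. Constants may depend on $N$, $\Si$ and an upper bound for $E_0$. We use freely that $|u|\le C$, by the maximum principle, and that $\int D\,dt\le E_0$.

\section{Analysis of the metric component}\label{sect:metric}
\subsection{Cylinders and closed geodesics}
\begin{proof}[Proof of Theorem \ref{thm:1}(1)]
By \cite[Section 3.3]{RSW}, in fixed coordinates we have $g=(2\pi)^{-2}(a^{-1}dx^2+a\,d\theta^2)$ with $a=a(t)$. Thus $2(\dot a/a)^2=\norm{\pt g}_{L^2}^2\le D$, and $\log a$ is bounded on bounded time intervals.
\end{proof}

Assume from now on that $\chi(\Si)<0$, and extend $g$ and $u$ evenly to the double $\hat\Si$. Consider a simple closed geodesic of $\hat\Si$ of length $2\pi\la$, where $\la\le\la_*$ for a small universal $\la_*$. Its collar $\mathcal C$ is $(-X,X)\times S^1$ with metric $\rho^2(ds^2+d\theta^2)$, where
\[
X=\la^{-1}\big(\tfrac\pi2-\arctan\sinh(\pi\la)\big),\qquad\rho=\la/\cc,\qquad\cc:=\cos(\la s).
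\]
Different collars are disjoint. We put $\zeta=s+i\theta$ and $y=\la\tan(\la s)$, and note that
\begin{equation}\label{collar}
\rho^2=\la^2+y^2=y_s,\qquad\rho_s=y\rho,\qquad|(\rho^{-1})_s|\le1,\qquad1\le\rho^{-1}\le 4+X-|s|.
\end{equation}
Derivatives and integrals on collars are Euclidean unless $g$ is indicated. A short geodesic of $\hat\Si$ either equals its mirror image or is disjoint from it. It is therefore an interior geodesic of one half, a boundary curve, or the double of an arc.

We use the following result \cite[Lemma 2.2]{RT1}. If $\pt g$ is the real part of the $L^2$-projection of an $L^2$ quadratic differential $\Psi$ onto the holomorphic ones, and $\Psi=\psi\,d\zeta^2$ on $\mathcal C$, then $\ell=2\pi\la$ satisfies
\[
\Big|\dot\ell+\frac{\ell^2}{4\pi^3}\int_{\mathcal C}\rho^{-2}\Rea\psi\Big|\le C\ell^2\norm{\Psi}_{L^1}.
\]
By the proof of \cite[Lemma 3.5]{RSW}, $P_g^H$ is the restriction of the corresponding projection on $\hat\Si$. We may thus take for $\Psi$ a quarter of the Hopf differential of $u$, and get
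\begin{equation}\label{length}
\dot\la=-\frac1{8\pi^2}\int_{\mathcal C}\cc^2\big(|u_s|^2-|u_\theta|^2\big)+O(\la^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(2)]
For an interior geodesic or a boundary curve, $u$ is harmonic on $(0,X)\times S^1$. Hence $\int_{\{s\}\times S^1}(|u_s|^2-|u_\theta|^2)$ does not depend on $s\in(0,X)$. Since $u$ is bounded, the gradient estimate on the universal cover gives $|\na u|\le C/X$ at $s=X/2$, so this constant is $O(\la^2)$. The same holds for $s<0$, and \eqref{length} yields $|\dot\la|\le C\la$ whenever $\la\le\la_*$.
\end{proof}

\subsection{Strips}
For an arc of length $\pi\la$, the half of the collar that lies in $\Si$ is the \emph{strip} $S=(-X,X)\times[-\frac\pi2,\frac\pi2]$. We write $\Ga=S\cap\pSi$ for its two long sides and $\nu$ for the Euclidean outer normal. The parts of $S$ and $\Ga$ where $|s-s_0|\le L$ are denoted by $Q_L(s_0)$ and $\Ga_L(s_0)$, and we omit $s_0$ if it is zero. Setting
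\[
f=P_uu_\nu,\qquad A=\int_S\cc^2\big(|u_s|^2-|u_\theta|^2\big),
\]
we obtain from \eqref{decay} and \eqref{length} that
\begin{equation}\label{basic}
\int_\Ga\cc^2|f|^2\le\la\int_\Ga\rho^{-1}|f|^2\le\la D,\qquad4\pi^2\dot\la=-A+O(\la^2).
\end{equation}
The collar chart $\Psi_t$ depends smoothly on time, and we write $\pt\Psi_t=d\Psi_t(Y)$ with $Y=a\partial_s+b\partial_\theta$. Note that $b=0$ on $\Ga$.

\begin{lemma}\label{lem:chart}
We have $|\dot\la|\le C\sqrt{\la D}$ and
\[
\pt g=-2\la\dot\la(ds^2-d\theta^2)+h,\qquad a=\frac{\dot\la}{\la}(s+y\rho^{-2})+a^\perp,
\]
where $|h|_g+|a^\perp|+|a^\perp_s|\le C\rho^{-2}e^{-(X-|s|)}\sqrt D$ for $|s|\le X-1$.
\end{lemma}

\begin{proof}
Expand $\pt g=\Rea\sum_lc_le^{l\zeta}d\zeta^2=c_0(ds^2-d\theta^2)+h$ on $\mathcal C$, where $c_0$ is real by symmetry. The modes are orthogonal, so $c_0^2\la^{-3}\le CD$. As $\rho$ is comparable to $1$ near the ends of $\mathcal C$, the coefficients of $h$ and their derivatives are bounded by $Ce^{-(X-|s|)}\sqrt D$ for $|s|\le X-1$.

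Differentiate $\Psi_t^*g=\rho^2|d\zeta|^2$ in time. With $\sigma=\pt\log\rho=\frac{\dot\la}\la(1+sy)$, this gives
\begin{gather*}
a_s+ya=\sigma-\frac{c_0+h_{ss}}{2\rho^2},\qquad b_\theta+ya=\sigma+\frac{c_0+h_{ss}}{2\rho^2},\qquad a_\theta+b_s=-\frac{h_{s\theta}}{\rho^2}.
\end{gather*}
Average the second equation over $\theta$. At $s=0$ we find $c_0=-2\la\dot\la$, and for general $s$ we then find that the mean of $a$ is $\frac{\dot\la}\la(s+y\rho^{-2})$. For the remainder $a^\perp$, the three equations give
\[
a^\perp_{\theta\theta}=-b_{s\theta}=(ya^\perp)_s=(\rho^2-y^2)a^\perp=\la^2a^\perp,
\]
up to errors of size $C\rho^{-2}e^{-(X-|s|)}\sqrt D$. The operator $\partial_\theta^2-\la^2$ has a uniformly bounded inverse on functions of mean zero. This bounds $a^\perp$, and the first equation then bounds $a^\perp_s$.
\end{proof}

A dot denotes the time derivative at a fixed point of $\Si$. Since $\pt|_sy=\frac{\dot\la}\la(y+s\rho^2)$, the lemma shows that $\dot y=-\rho^2a^\perp$, and that on $\Ga$
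\begin{equation}\label{evol}
\pt|_su=-\rho^{-1}f+au_s,\qquad\pt|_yu=-\rho^{-1}f+a^\perp u_s.
\end{equation}

We also need a bound on $\dot u$ inside $S$ that is not affected by other, possibly much thinner, strips. Fix a small universal $y_0>0$ such that the points at hyperbolic distance at most $1$ from $\{|y|\le y_0\}$ lie in $Q_{X-1}$; this is possible if $\la_*$ is small. We shall use that
\begin{equation}\label{kato}
\int_\pSi|\partial_{\nu_g}\phi|\,ds_g\le\int_\Si|\Delta_g\phi|\,dv_g\qquad\text{if }\phi|_\pSi=0.
\end{equation}
This follows by splitting $\Delta_g\phi$ into its positive and negative parts and applying the maximum principle.

\begin{lemma}\label{lem:udot}
Let $0\le y_1<y_0$ and $\Omega_0=\{y_1\le|y|\le y_0\}\subset S$. Then
\[
\int_{\Omega_0}|\dot u|^2\,ds\,d\theta\le CD/(\la+y_1).
\]
\end{lemma}

\begin{proof}
Given $\psi$ supported in $\Omega_0$ with $\norm\psi_{L^2}=1$, solve $-\Delta_g\phi=\rho^{-2}\psi$ on $\Si$ with $\phi|_\pSi=0$. Differentiating the weak form of $\Delta_gu=0$ in time, we get
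\begin{equation}\label{dual}
\int_{\Omega_0}\psi\dot u\,ds\,d\theta=\int_\Si\pt g(\na_gu,\na_g\phi)\,dv_g-\int_\pSi\partial_{\nu_g}\phi\;\pt u\,ds_g .
\end{equation}
Poincar\'e's inequality in $\theta$ gives $\norm{d\phi}_{L^2(\Si)}+\norm\phi_{L^2(S)}\le C$. Local elliptic estimates then give $\norm\phi_{H^2(Q_{X-1})}\le C$, and by the maximum principle $|\phi|\le C$ on $\Si$.

Let $\Omega$ be the hyperbolic $1$-neighbourhood of $\Omega_0$. On $\Omega$ we have $\rho\ge c(\la+y_1)$, and $|\pt g|_g\le C\sqrt{D/\rho}$ by Lemma \ref{lem:chart}. So $\Omega$ contributes at most $C\sqrt{D/(\la+y_1)}$ to the right-hand side of \eqref{dual}.

Outside $\Omega$ we have $|d\phi|_g\le C$, as we see by lifting the odd extension of $\phi$ to unit balls in the hyperbolic plane. Apply \eqref{kato} to $\eta\phi$, where $\eta=0$ on $\Omega_0$, $\eta=1$ outside $\Omega$, and $\eta$ varies only on at most four $s$-intervals of length $1$. This shows that $\partial_{\nu_g}\phi$ is also bounded in $L^1(\pSi\setminus\Omega,g)$, and hence in $L^2(\pSi\setminus\Omega,g)$. So $\Si\setminus\Omega$ contributes at most $C\sqrt D$.
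\end{proof}

\section{Analysis of the map component}\label{sect:map}
All maps in this section are smooth up to the boundary.

\subsection{Estimates on strips}
We begin with a linear version of \cite[Lemma 5.8]{RSW}, whose proof we adapt.

\begin{lemma}\label{lem:rellich}
There is $\eps_0>0$ with the following property. Let $u\colon Q_2\to\R^n$ map $\Ga_2$ into $N$ and have energy at most $\eps_0$ on all discs of some radius $r_0\le1$. Then every harmonic $v\colon Q_2\to\R^n$ satisfies
\[
\norm{\na v}_{L^2(\Ga_1)}\le C(r_0)\big(\norm{\na v}_{L^2(Q_2)}+\norm{P_uv_\nu}_{L^2(\Ga_2)}+\norm{P_u^\perp v_s}_{L^2(\Ga_2)}\big).
\]
\end{lemma}

\begin{proof}
Extend $P-P^\perp$ to a smooth compactly supported field of symmetric matrices on $\R^n$, and let $M$ be its composition with $u$. On $\Ga_2$,
\[
v_s\cdot Mv_s-v_\theta\cdot Mv_\theta=|\na v|^2-2|P_uv_\nu|^2-2|P_u^\perp v_s|^2.
\]
As $v$ is harmonic,
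\[
\big|\partial_\theta(v_s\cdot Mv_s-v_\theta\cdot Mv_\theta)-2\partial_s(v_s\cdot Mv_\theta)\big|\le C|\na u||\na v|^2.
\]
We integrate against $\eta^2$, where $\eta$ is a cut-off function on a disc of radius $r_0$ centred on $\Ga_1$. This bounds $\int_\Ga\eta^2|\na v|^2$ by the square of the asserted right-hand side plus $C\eps_0^{1/2}\norm{\eta\na v}_{L^4}^2$. Harmonic extension to the infinite strip is bounded from $L^2$ to $L^4$, and $\norm{\Delta(\eta\na v)}_{H^{-1}}\le C(r_0)\norm{\na v}_{L^2(Q_2)}$. Hence
\[
\norm{\eta\na v}_{L^4}\le C\norm{\eta\na v}_{L^2(\Ga)}+C(r_0)\norm{\na v}_{L^2(Q_2)},
\]
and for small $\eps_0$ the boundary term can be absorbed.
\end{proof}

\begin{rmk}\label{rmk:cpt}
Harmonic functions that are bounded in $H^1_{loc}$, and whose gradients are bounded in $L^2_{loc}(\Ga)$, are bounded in $H^{3/2}_{loc}$ up to $\Ga$. A subsequence then converges locally uniformly and in $H^1_{loc}$, and its gradients converge weakly in $L^2_{loc}(\Ga)$.
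\end{rmk}

The next lemma says that in regions of small energy most of the energy lies in the $s$-direction. Such statements are familiar from neck analysis, see for instance \cite{LSZ}. We need one for the difference of two maps.

\begin{lemma}\label{lem:angular}
There are $L\ge3$, $\eps_1\in(0,\eps_0)$ and $C$ such that the following holds. Let $u,\om$ be harmonic on $Q_L$ and map $\Ga_L$ into $N$. If $E(u;Q_L)\le\eps_1$ and $\norm{\na\om}_{L^\infty(Q_L)}\le\eps_1$, then $v=u-\om$ satisfies
\[
\int_{Q_1}|v_\theta|^2\le\frac1{100L}\int_{Q_L}|\na v|^2+C\int_{\Ga_L}\big(|P_uv_\nu|^2+\norm{\na\om}^2_{L^\infty(Q_L)}|v|^2\big).
\]
\end{lemma}

\begin{proof}
Fix $L$ and suppose that the claim fails for $u_j,\om_j$ with $\eps_1=1/j$ and $C=j$. Then $\delta_j=\norm{\na v_j}_{L^2(Q_L)}\to0$, and the boundary integral is $o(\delta_j^2)$. We may assume that $u_j\to p_0\in N$ in $L^2(\Ga_L)$. Let $c_j$ be the mean of $v_j$ over $\Ga_L$. On $\Ga_L$,
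\[
|P^\perp_{u_j}\partial_sv_j|=|(P^\perp_{u_j}-P^\perp_{\om_j})\partial_s\om_j|\le C|v_j||\na\om_j|.
\]
By Lemma \ref{lem:rellich} and Remark \ref{rmk:cpt}, a subsequence of $(v_j-c_j)/\delta_j$ therefore converges to a harmonic $V$ with
\[
\int_{Q_L}|\na V|^2\le1,\qquad\int_{Q_1}|V_\theta|^2\ge\frac1{100L},\qquad P_{p_0}V_\nu=0\text{ on }\Ga_{L-1}.
\]
Choose $F\in C_c^\infty(\R^n;\R^n)$ with $F=0$ and $dF=P^\perp$ on $N$. On $\Ga_L$ we have
\[
F(u_j)-F(\om_j+c_j)=F(\om_j)-F(\om_j+c_j).
\]
Divided by $\delta_j$, the left-hand side converges to $P^\perp_{p_0}V$. The oscillation of the right-hand side over $Q_L$ is at most $C|c_j|\norm{\na\om_j}_{L^\infty}=o(\delta_j)$. So $P_{p_0}^\perp V$ equals one and the same constant on both components of $\Ga_L$.

By even and odd reflection, $V$ now extends to a harmonic function on $(1-L,L-1)\times S^1$. Fourier expansion gives $\int_{Q_1}|V_\theta|^2\le Ce^{-L}$ with a universal $C$. This is a contradiction if $L$ was chosen large.
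\end{proof}

Now let $u,\om$ be harmonic on a whole strip $S$, with bounded energy and with $u(\Ga),\om(\Ga)\subset N$. Consider the even integers $l$ with $\rho(l)\le1/(10L)$, and call $l$ \emph{bad} if one of the smallness assumptions of the lemma fails on $Q_L(l)$. By \eqref{collar}, these blocks lie in $S$ and $\cc^2$ varies by a factor less than $2$ on each. No point lies in more than $2L$ of them, and $\cc\le C\la$ outside $\bigcup_lQ_1(l)$. Summing the estimates of the lemma, we get
\begin{equation}\label{angular}
\begin{aligned}
\int_S\cc^2|v_\theta|^2&\le\frac1{25}\int_S\cc^2|\na v|^2+\sum_{l\text{ bad}}\int_{Q_1(l)}\cc^2|\na v|^2\\
&\quad+C\int_\Ga\cc^2\Big(|P_uv_\nu|^2+|v|^2\sup_{Q_{2L}(s)}|\na\om|^2\Big)ds+C\la^2.
\end{aligned}
\end{equation}

\subsection{The energy of minimal discs}
For the round sphere the following bound is due to Fraser and Schoen \cite{FS}.

\begin{lemma}\label{lem:reach}
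$E_*(N)\ge\pi\reach(N)^2$.
\end{lemma}

\begin{proof}
Scale so that the reach is $1$. Let $\om$ be a minimal disc and put $\Lambda=\int_{S^1}|\partial_r\om|$. The vector
\[
\partial_r\om(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{S^1}\frac{\om(x)-\om(x')}{|x-x'|^2}\,dx'
\]
is normal to $N$, so \eqref{reach} gives
\[
\Lambda\le\frac1{2\pi}\iint\frac{|\om(x)-\om(x')|^2}{|x-x'|^2}\,dx\,dx'=2E(\om).
\]
Pick $x_0\in S^1$ with $\na\om(x_0)\ne0$ and set $\phi=\frac12\log(|\om-\om(x_0)|^2+\epsilon^2)$. By \eqref{reach}, $\partial_r\phi\le\frac12|\partial_r\om|$ on $S^1$. By conformality, $\Delta\phi\ge\epsilon^2|\na\om|^2(|\om-\om(x_0)|^2+\epsilon^2)^{-2}$. We integrate, rescale by $\epsilon$ around $x_0$ and use Fatou's lemma as $\epsilon\to0$. This gives $\frac12\Lambda\ge\int_{\R^2_+}2(1+|x|^2)^{-2}dx=\pi$.
\end{proof}

\section{Long-time existence of solutions}\label{sect:long}
\begin{proof}[Proof of Theorem \ref{thm:1}(3)]
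The solution is smooth on an interval $[t_0,T)$. By Lemma \ref{lem:chart}, $|\frac d{dt}\sqrt\la|\le C\sqrt D$ for every arc with $\la\le\la_*$. If $t_0$ is close to $T$, an arc that has $\la<\la_*/4$ at some time in $[t_0,T)$ hence has $\la<\la_*$ throughout. There are finitely many such arcs, and their lengths converge. In view of part (2), a number $\kappa\ge1$ of these lengths tend to zero, and for those $\la(t)\le C(T-t)\int_t^TD=o(T-t)$. In Steps 1--3 we fix one such arc.

\emph{Step 1: Localised energies.} Let $\varphi=\varphi(\la,y)$ be supported in $\{|y|\le y_0\}$ and put $E_\varphi=\frac12\int_S\varphi|\na u|^2$. Regard $\varphi$ as a function on $\Si$. Differentiating and integrating by parts, we find
\[
\dot E_\varphi=\frac12\int_S\dot\varphi|\na u|^2-\frac12\int_\Si\varphi\langle\pt g,k\rangle\,dv_g-\int_\pSi\varphi|\pt u|^2ds_g-\int_S\varphi_su_s\cdot\dot u.
\]
By Lemma \ref{lem:chart}, this becomes
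\begin{equation}\label{Ephi}
\begin{aligned}
\dot E_\varphi&=\frac{\dot\la}2\int_S\partial_\la\varphi\,|\na u|^2+\frac{\dot\la}\la\int_S\varphi\cc^2\big(|u_s|^2-|u_\theta|^2\big)\\
&\quad-\int_\pSi\varphi|\pt u|^2ds_g-\int_S\varphi_su_s\cdot\dot u+\mathrm{err},
\end{aligned}
\end{equation}
where $|\mathrm{err}|\le C\sqrt D\,\sup e^{-(X-|s|)}(\rho^{-2}|\varphi|+|\partial_y\varphi|)$.

Fix a smooth even $\eta\colon\R\to[0,1]$ with support in $(-1,1)$ and $\eta=1$ on $[-\frac12,\frac12]$. First take $\varphi=\eta(y/y_1)$ for a fixed $y_1\in(0,y_0)$. Then $\int_S\varphi\cc^2(|u_s|^2-|u_\theta|^2)=-4\pi^2\dot\la+O(\la^2)$ by \eqref{basic}. Lemmas \ref{lem:chart} and \ref{lem:udot} hence give $|\dot E_\varphi|\le C(y_1)(1+D)$, so that
\begin{equation}\label{limit}
\lim_{t\uparrow T}E_{\eta(y/y_1)}\quad\text{exists}.
\end{equation}

\emph{Step 2: A weighted energy.} Now take $\varphi=\eta(y/y_0)^2\cc^2$, where $\cc^2=\la^2/(\la^2+y^2)$, and put
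\[
e=E_\varphi,\qquad\Theta=\int_S\varphi|u_\theta|^2,\qquad I=e/\la.
\]
We have $\la\partial_\la\varphi=2(1-\cc^2)\varphi$, $|\varphi_s|\le C\la\sqrt\varphi$ and $|\mathrm{err}|\le C\la^2\sqrt D$. Using \eqref{Ephi}, Lemma \ref{lem:udot} with $y_1=0$, and \eqref{basic}, we obtain
\begin{gather*}
\dot I\le\frac{\dot\la}{\la^2}\Big(e-2\int_S\varphi\cc^2|u_\theta|^2\Big)+C\sqrt{(1+I)D},\\
2\pi^2\dot\la=\Theta-e+O(\la^2).
\end{gather*}
The first term in the bound on $\dot I$ is always at most $CI(1+I)$. If $\Theta\le e/2$, then the bracket lies in $[0,e]$ and $\dot\la\le C\la^2$, so this term is at most $C$.

Suppose that $I/(1+D)$ were bounded on the set of times near $T$ at which $\Theta>e/2$. Then $\dot I\le C(1+D)(1+I)$ near $T$, so $I$ would be bounded. This would give $|\dot\la|\le C\la$, which contradicts $\la\to0$. Hence there are $t_j\uparrow T$ at which
\begin{equation}\label{times}
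\Theta>e/2\qquad\text{and}\qquad\la(1+D)/e\to0.
\end{equation}

\emph{Step 3: The minimal disc.} Apply \eqref{angular} with a constant map $\om$. Together with \eqref{basic}, this gives
\[
\Theta\le\tfrac2{25}e+C\la(1+D)+C\max_{l\text{ bad}}\cc(l)^2.
\]
By \eqref{times}, for large $j$ there is a bad $l_j$ at time $t_j$ with $\cc(l_j)^2\ge ce$. Consequently
\[
\rho(l_j)(1+D)\le\la(1+D)/\cc(l_j)^2\to0.
\]
For every fixed $K$ we thus have $y\to0$ uniformly on $Q_K(l_j)$, and $\int_{\Ga_K(l_j)}|f|^2\le2\rho(l_j)D\to0$. At the same time, the translates $u_j=u(t_j)(\cdot+l_j)$ have energy at least $\eps_1$ on $Q_L$.

Suppose that a subsequence of $u_j$ concentrates energy $\eps_0$ at some point. Then a minimal disc bubbles off by the local blow-up analysis of \cite[Section 8]{S}, see also \cite[Lemma 5.12]{RSW}. That analysis requires only harmonicity, bounds in $H^1\cap L^\infty$, boundary values in $N$ and an $L^2$-bound on $f$.

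Otherwise, Lemma \ref{lem:rellich} and Remark \ref{rmk:cpt} give a subsequence that converges in $H^1_{loc}$ on the infinite strip. Its limit $\om$ is non-constant and harmonic, has finite energy and satisfies $P_\om\om_\nu=0$. The infinite strip is conformally $\overline\DD\setminus\{\pm1\}$, and points have zero capacity, so $\om$ is weakly half-harmonic on $S^1$. Such maps are smooth and have conformal extensions, see \cite{DP}, so $\om$ is a minimal disc.

In both cases the limit \eqref{limit} is at least $E_*(N)$, for every $y_1$.

\emph{Step 4: The limit.} On $\hat\Si$, the curve $g$ is horizontal, meaning that $\pt g$ is the real part of a holomorphic quadratic differential, and it has finite $L^2$-length. By \cite[Theorem 1.2]{RT2}, $\inj_{g(t)}$ therefore converges uniformly. On the set $\mathcal U$ where its limit is positive, $g(t)$ converges locally smoothly to a complete hyperbolic metric of finite area. The cusps of this metric are the $2\kappa$ ends of the collapsing collars, and the reflection of $\hat\Si$ preserves each of them. So $\mathcal U\cap\Si$ is conformally a compact bordered surface $\Si'$ with $2\kappa$ boundary points removed.

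By \eqref{decay}, $u(t)$ converges in $L^2_{loc}(\mathcal U\cap\pSi)$ to a map $u_T$ into $N$. Any weak $H^1_{loc}$-limit of the extensions is bounded and harmonic, has finite energy and has trace $u_T$. It is therefore the harmonic extension of $u_T$ to $\Si'$. Finally, a given compact subset of $\mathcal U$ avoids the $\kappa$ disjoint sets $\{|y|\le y_1\}$ if $y_1$ is small and $t$ is close to $T$. Step 3 and lower semicontinuity now give \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(4)]
At a first singular time $T<\infty$ of either type a minimal disc bubbles off, so $\lim_{t\uparrow T}E\ge E_*(N)\ge E_0$. By \eqref{decay} the solution is then stationary on $(0,T)$, so $T$ is not singular.
\end{proof}

\section{Solutions that degenerate in finite time}\label{sect:example}
\subsection{Set-up}
Let $N$ be as in Theorem \ref{thm:2}, so that $N=\{F=0\}$ for $F=|w|^2-q(z)$. With $x=z/20$ we have $q'=6x^5-8x^7$. The set $\{q\ge0\}$ is an interval on which $x^2\le\frac{21}{20}$, and hence $|q''|\le2$. We have $q\ge1$ for $|x|\le1$ and $|q'|\ge2$ for $|x|\ge1$, so $|\na F|^2=4q+q'^2\ge4$ on $N$. Thus $N$ is a smooth sphere, and Taylor's formula for $F$ gives \eqref{reach} with $R=1$. The unit disc in $\{z=0\}$ is a minimal disc, so Lemma \ref{lem:reach} shows that $E_*(N)=\pi$ and $\reach(N)=1$.

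The map $U(\zeta)=\tanh(\zeta/2)$ takes the infinite strip conformally onto $\overline\DD\setminus\{\pm1\}$. On the two sides of the strip,
\[
|U|=1,\qquad U_\nu=\beta U,\qquad U_s=\pm i\beta U,\qquad\text{where }\beta(s)=1/\cosh s.
\]

Our initial data depend on a large integer $j_0$, and \emph{all constants below are independent of $j_0$}. We write $\mu_j=j^{-2}$.

\emph{The initial metric.} Let $\Si$ have genus $\gamma$ and $n_0$ boundary curves, and put $m=2\gamma+n_0\ge3$. Let $m'=2\gamma+1$ if $n_0$ is odd and $m'=2\gamma+2$ if $n_0$ is even. Take two copies $\Pi^\pm$ of an oriented right-angled hyperbolic $2m$-gon whose alternate sides $\sigma^\pm_1,\dots,\sigma^\pm_m$ have length $\pi2^{-j_0}$. Compatibly with the orientations, glue $\sigma_l^+$ to $\sigma_l^-$ for $l\le m'$, and glue the remaining sides $\sigma_l^\pm$ of each polygon in consecutive pairs.

The result has Euler characteristic $2-m$ and $\gcd(m',2)+m-m'=n_0$ boundary curves, so it defines a metric $g_0$ on $\Si$. Exchanging the polygons is an isometric involution $\iota$. It acts as $\zeta\mapsto-\zeta$ on the strips around $\sigma_1,\dots,\sigma_{m'}$. From now on $S$, $\Ga$ and $\la$ refer to the arc in the class of $\sigma_1$, initially with $s>0$ in $\Pi^+$.

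\emph{The initial map.} Put $J(w,z)=(-w,z)$ and $r_0=q(\mu_{j_0})^{1/2}$. We let $u_0$ be the trace of the following smooth map, chosen so that $u_0\circ\iota=Ju_0$.
\begin{itemize}
\item Outside the first $m'$ strips it equals $(\pm r_0,\mu_{j_0})$ on $\Pi^\pm$.
\item On the strips around $\sigma_2,\dots,\sigma_{m'}$ it is a function of $s$ with derivative $O(2^{-j_0})$. It joins these two points along the meridian through the north pole of $N$.
\item On $S$ it equals $(r_0U,\mu_{j_0})$, except that for $\pm s>X-1$ we cut off the exponentially small function $\log(\pm U)$.
\end{itemize}
Then $E_0\le\pi q(\mu_{j_0})+C2^{-j_0}$, which tends to $\pi$ as $j_0\to\infty$. The last component $z_0$ of the harmonic extension has energy $O(2^{-j_0})$, and satisfies $z_0\ge\mu_{j_0}$ with equality on $\Ga$.

\subsection{The key estimates}
We write $u=(w,z)$ for the map component of the solution and put $T=\min(T_\infty,1/j_0)$. The following four lemmas are proved in Section \ref{subsec:proofs}. The first says that the flow stays near the flat disc.

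\begin{lemma}\label{lem:close}
For large $j_0$ the solution is smooth on $[0,T)$, with $u\circ\iota=Ju$, $z\ge0$ and $\la\le C/j_0$. Moreover
\[
\min_{\alpha\in\R}\Big(\norm{\na(u-(e^{i\alpha}U,0))}_{L^2(S)}+\norm{u-(e^{i\alpha}U,0)}_{L^2(Q_1)}\Big)+E(u;\Si\setminus S)\to0
\]
as $j_0\to\infty$, uniformly on $[0,T)$.
\end{lemma}

Fix $0\le\eta_1\in C_c^\infty((-1,1))$ with $\int_\Ga\eta_1(s)\,ds=1$. At each time we compare $u$ with the horizontal disc
\[
\om=(re^{i\alpha}U,p),\qquad p=\int_\Ga\eta_1z,\qquad\alpha=\arg\int_\Ga\eta_1w\overline U,\qquad r=q(p)^{1/2}.
\]
We put $v=u-\om$ and
\begin{gather*}
\cN=\int_S\cc^2|\na v|^2,\qquad\cL=p^{10}+\int_\Ga e^{-|s|/2}|v|^2,\\
\cR=\la(1+D),\qquad\cK=\cN+\cR.
\end{gather*}
By Lemma \ref{lem:close}, $\cN+\cL\to0$ uniformly as $j_0\to\infty$.

\begin{lemma}\label{lem:static}
Let $\epsilon>0$. For large $j_0$ we have $\cL\le\epsilon\cN+C_\epsilon\cR$ on $[0,T)$. Moreover, with constants independent of $\epsilon$,
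\[
\cL+\int_{\Ga_{1/\la}}|\na v|^2\le C\cK,\qquad\int_S\cc^2|v_\theta|^2\le\tfrac1{10}\cN+C\cR.
\]
\end{lemma}

The natural time at the centre of the strip is $\tau=\int_0^t\la^{-1}dt'$, and we regard all quantities also as functions of $\tau$. The next lemma says that $\cN$ forces the arc to shrink.

\begin{lemma}\label{lem:shrink}
For large $j_0$ and all $0\le\tau'<\tau''<\tau(T)$,
\[
\int_{\tau'}^{\tau''}\cK\,d\tau\le C+\frac{32\pi^2}3\log\frac{\la(\tau')}{\la(\tau'')}.
\]
\end{lemma}

For $j\ge j_0$ let $t_j$ be the first time in $[0,T)$ with $\la=2^{-j}$, and let $t_j=T$ if there is none. Then $t_{j_0}=0$ and $t_j\to T$. Put $\tau_j=\tau(t_j)$ and, if $t_j<T$, let $I_j=[\max(0,\tau_j-1),\tau_{j+1})$. By \eqref{basic} we have $|\frac d{d\tau}\log\la|=|\dot\la|\le C$, so $\la\le C2^{-j}$ at the left endpoint of $I_j$. Lemma \ref{lem:shrink} then gives
\begin{equation}\label{Ij}
2^{-j-1}\le\la\le C2^{-j}\ \text{ on }I_j,\qquad\int_{I_j}\cK\,d\tau\le C.
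\end{equation}
The last lemma says that little height is lost on $I_j$, however long this interval is. We measure the height by $m_j=\inf_\Ga(z+2^j|y|)$, and note that $m_{j+1}\ge m_j$.

\begin{lemma}\label{lem:height}
Let $j_0$ be large, $t_j<T$ and $\mu\in[\frac12\mu_j,\mu_j]$. If $\tau'\le\tau''$ lie in $I_j$ and $m_j(\tau')\ge\mu$, then
\[
m_j(\tau'')\ge\mu-C\mu^{5/3}\big((1+\tau''-\tau')\,\cK(\tau'')\big)^{1/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We prove the following by induction, for all $j$ with $t_j<T$:
\begin{enumerate}
\item[(a)] there is $\tau_j^*\in I_j$ with $\tau_j^*\le\tau_j$ and $m_j(\tau^*_j)\ge\mu_j$;
\item[(b)] $d:=\tau_{j+1}-\tau_j^*\le Cj^{20}$.
\end{enumerate}
For $j=j_0$, (a) holds with $\tau^*_{j_0}=0$.

Assume (a). To prove (b) we may suppose that $d\ge1$. By \eqref{Ij} there is a time in $(\tau_j^*,\tau_{j+1})$ at which $\cK\le C/d$. At this time $m_j\ge\mu_j-C\mu_j^{5/3}$ by Lemma \ref{lem:height}. Since $2^j|y|\le C2^{-j}$ on $\Ga_1$, it follows that $p\ge\frac12\mu_j$. But $p^{10}\le\cL\le C\cK\le C/d$ by Lemma \ref{lem:static}, which proves (b).

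Now let $t_{j+1}<T$. If $d\le1$, then (a) holds for $j+1$ with $\tau^*_{j+1}=\tau_j^*$. Otherwise let $l_0=\lceil\log_2d\rceil\le C\log j$ and $\tau^{(0)}=\tau_j^*$. For $1\le l\le l_0$ we use \eqref{Ij} to choose
\[
\tau^{(l)}\in[\tau_{j+1}-2^{-l}d,\ \tau_{j+1}-2^{-l-1}d]\qquad\text{with}\qquad\cK(\tau^{(l)})\le C2^l/d.
\]
We have $1+\tau^{(l)}-\tau^{(l-1)}\le4\cdot2^{-l}d$, so each application of Lemma \ref{lem:height} between consecutive times lowers the level $\mu$ by at most $C\mu_j^{5/3}$. For large $j_0$ the levels stay above $\frac12\mu_j$, and
\[
m_j(\tau^{(l_0)})\ge j^{-2}-Cj^{-10/3}\log j\ge j^{-2}-j^{-3}\ge\mu_{j+1}.
\]
As $\tau^{(l_0)}\ge\tau_{j+1}-1$, we can take $\tau^*_{j+1}=\tau^{(l_0)}$. This completes the induction.

By (b) and \eqref{Ij}, $t_{j+1}-t_j\le C2^{-j}j^{20}$. Summing, we get
\begin{equation}\label{sum}
T-t_j\le C2^{-j}j^{20}\qquad\text{for all }j\ge j_0.
\end{equation}
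For large $j_0$ this gives $T<1/j_0$, so $T_\infty=T$ is finite and as small as we wish.

By Theorem \ref{thm:1}(3), the strip around any collapsing arc carries a minimal disc. Since $E(u;\Si\setminus S)$ is small, the arc in the class of $\sigma_1$ is the only one that collapses, and $\la=o(T-t)$. Finally, \eqref{Ij} and \eqref{sum} give $T-t\le C\la|\log\la|^{20}$, which implies the lower bound in \eqref{rate}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:close}--\ref{lem:height}}\label{subsec:proofs}
\begin{proof}[Proof of Lemma \ref{lem:close}]
By \cite[Propositions 2.7 and 5.4]{RSW}, the solution is smooth from $t=0$ until its first singular time. We work on this interval, intersected with $[0,T)$, and show at the end that it is all of $[0,T)$.

\emph{Symmetry.} It suffices to check that smooth solutions are unique. Given two with the same data, put $\phi=u_1-u_2$ and $d=\norm{g_1-g_2}_{H^3}$, and allow constants to depend on both solutions. By \cite[Lemmas 3.5, 3.7 and 3.8]{RSW}, the projection $P^H_g$, the tensor $k$ and the harmonic extension are locally Lipschitz in their arguments. This gives $\dot d\le C(d+\norm{\phi_{g_1}}_{H^1})$ and
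\[
\norm{\pt\phi+P_{u_1}\partial_{\nu_{g_1}}\phi_{g_1}}_{L^2(\pSi)}\le C(\norm\phi_{L^2(\pSi)}+d).
\]
We test with $\phi$, using that $|P^\perp_{u_1}\phi|\le C|\phi|^2$ and that $\na\phi_{g_1}$ is bounded. The result is
\[
\tfrac d{dt}\norm\phi^2_{L^2(\pSi)}+2\norm{\na\phi_{g_1}}^2_{L^2(\Si)}\le C\big(\norm\phi^2_{L^2(\pSi)}+d^2\big).
\]
Gronwall's lemma for $\norm\phi^2_{L^2(\pSi)}+d^2$ now gives uniqueness. Hence $\iota^*g=g$ and $u\circ\iota=Ju$. Lemma \ref{lem:chart} gives $\sqrt\la\le2^{-j_0/2}+C\sqrt t$, so $\la\le C/j_0$. By continuity, $\iota$ continues to act as $\zeta\mapsto-\zeta$ on $S$.

\emph{Positivity.} The last component of the normal of $N$ is a bounded multiple of $z$. So $\pt z+\partial_{\nu_g}z=c(x,t)z$ on $\pSi$, with $c$ bounded on compact time intervals. At a minimum of $z|_\pSi$ we have $\partial_{\nu_g}z\le0$, so $z\ge0$ is preserved.

\emph{Closeness.} Consider solutions with $j_0\to\infty$, at times when
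\begin{equation}\label{boot}
\norm{\na z}_{L^2(S)}+|z(0)|\le\eps_2.
\end{equation}
Here $z(0)$ is the value at the centre of $S$, and $\eps_2\le1$ is a small constant. A subsequence converges weakly in $H^1_{loc}$. Composing the limit with $U^{-1}$ gives a harmonic $(w,z)\in H^1(\DD)$ with energy at most $\pi$ and trace in $N$, which also satisfies \eqref{boot}.

Since $w$ is odd, its Fourier series $\sum c_le^{il\vartheta}$ on $S^1$ has $c_0=0$. As $|z(0)|\le1$, we have $q(z)\ge1-C|z-z(0)|^4$ on $S^1$. For small $\eps_2$ it follows that
\[
\pi\sum|c_l|^2=\frac12\int_{S^1}q(z)\ge\pi-C\norm{\na z}^4_{L^2}\ge\pi-\tfrac14\norm{\na z}^2_{L^2}.
\]
On the other hand, the energy is $\pi\sum|l||c_l|^2+\frac12\norm{\na z}_{L^2}^2\le\pi$. So $z$ is constant, only $c_{\pm1}$ can be non-zero, and $|w|^2=q(z)=1$ on $S^1$. Thus $z=0$, and $w$ is a rotation or a reflection. The limit has energy $\pi$, so the gradients converge strongly in $L^2(S)$ and the energy outside $S$ tends to zero.

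For large $j_0$, \eqref{boot} therefore implies the same bound with $\eps_2/2$. It holds at $t=0$, so it holds at all times. By continuity in time, reflections do not occur. This proves the stated convergence. It also shows that the energy on balls of radius tending to zero stays below $\pi/2$, so no minimal disc bubbles off before time $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:static}]
On $\Ga$ the vector $\om_s$ is tangent to $N$ at $\om$, while $\om_\nu$ makes an angle $O(p^5)$ with the normal at $\om$. Hence
\begin{equation}\label{bdry}
\begin{gathered}
P_uv_\nu=f-P_u\om_\nu,\qquad P_u^\perp v_s=-P_u^\perp\om_s,\\
|P_u\om_\nu|+|P^\perp_u\om_s|\le Ce^{-|s|}(|v|+p^5).
\end{gathered}
\end{equation}
By Lemma \ref{lem:close}, Lemma \ref{lem:rellich} applies all along $S$ with a fixed radius. Together with \eqref{basic}, it gives
\begin{equation}\label{trace}
\int_{\Ga_{1/\la}}|\na v|^2\le C(\cN+\cL+\cR).
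\end{equation}
Lemma \ref{lem:close} also shows that the bad blocks in \eqref{angular} lie in a fixed $Q_K$. Therefore
\[
\int_S\cc^2|v_\theta|^2\le\tfrac1{25}\cN+\int_{Q_K}|\na v|^2+C(\cL+\cR).
\]
All claims thus follow if we show that, for large $j_0$,
\begin{equation}\label{local}
\cL+\int_{Q_K}|\na v|^2\le\epsilon\cN+C_\epsilon\cR.
\end{equation}

If this is false, there is a sequence of solutions and times with $j_0\to\infty$ along which the left-hand side exceeds $\epsilon\cN$, while $\cR=o(\delta^2)$ for $\delta^2:=\cN+\cL\to0$. We omit the index, and rotate the target so that $\alpha=0$. By \eqref{trace} and Remark \ref{rmk:cpt}, a subsequence of $v/\delta$ converges, in the sense of that remark, to a harmonic $(W,Z)$ with finite energy on the infinite strip. We may also assume that $q'(p)/\delta\to b_*\in\R$.

On $\Ga$ we have $|w|^2-r^2=q(z)-q(p)$. Since $(iw,0)$ and $(q'(z)w,2|w|^2)$ are tangent to $N$, we also have
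\[
iw\cdot w_\nu=O(|f|),\qquad q'(z)\,w\cdot w_\nu+2|w|^2z_\nu=O(|f|).
\]
Divide these three relations by $\delta$. As $q'(0)=q''(0)=0$, their limits are
\[
U\cdot W=0,\qquad iU\cdot(W_\nu-\beta W)=0,\qquad b_*\beta+2Z_\nu=0.
\]
Transplant $W$ and $Z$ to $H^1(\DD)$ by means of $U$. A distribution in $H^{-1/2}(S^1)$ with support in $\{\pm1\}$ vanishes, so the transformed boundary conditions hold on all of $S^1$.

The last condition becomes $2\partial_rZ=-b_*$, so $b_*=0$ and $Z$ is constant. The first gives $W=ie^{i\vartheta}\psi$ on $S^1$ for a real function $\psi=\sum\psi_le^{il\vartheta}$. The second then reads
\[
\big(|l+1|+|l-1|-2\big)\psi_l=0,
\]
so $\psi_l=0$ for $|l|\ge2$. (This is the known non-degeneracy of the identity of $S^1$ as a half-harmonic map \cite{LS,SWZ}.) Since $W$ is odd, also $\psi_{\pm1}=0$. The choice of $p$ and $\alpha$ finally forces the constants $Z$ and $\psi$ to vanish.

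It remains to control the tails of $\cL$. The trace and Poincar\'e inequalities give $\int_{\Ga_1(s)}|v|^2\le C(1+|s|)\delta^2$ for $|s|\le1/\la$, while the region $|s|\ge1/\la$ contributes at most $Ce^{-1/(2\la)}\le C\cR$. So the left-hand side of \eqref{local} is $o(\delta^2)$. Then both $\cL$ and $\cN$ are $o(\delta^2)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shrink}]
We show that $A$ controls $\cN$ up to a time derivative. Let $B(s)=s\eta(\la s)$, with $\eta$ as in Section \ref{sect:long}. The map $\om$ is conformal, $|\na\om|\le Ce^{-|s|}$ and $|\cc^2-B'|\le C\la^2s^2$. So Lemma \ref{lem:static} gives
\[
A\ge\tfrac45\cN-C\cR+2\int_SB'(\om_s\cdot v_s-\om_\theta\cdot v_\theta).
\]
Since $\om$ and $v$ are harmonic, $\partial_s(\om_s\cdot v_s-\om_\theta\cdot v_\theta)=-\partial_\theta(\om_s\cdot v_\theta+\om_\theta\cdot v_s)$. The last integral hence equals
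\[
\int_\Ga B(\om_s\cdot v_\nu+\om_\nu\cdot v_s)=\int_\Ga B\big(\om_s\cdot f+P_u^\perp\om_s\cdot v_\nu+P_u\om_\nu\cdot v_s\big),
\]
where we used $P_uu_s=u_s$ and $\om_s\cdot\om_\nu=0$. By \eqref{bdry} and Lemma \ref{lem:static}, the last two terms contribute at most $C\cL^{1/2}\cK^{1/2}$. Fixing $\epsilon$ in that lemma small enough, we get
\begin{equation}\label{A}
A\ge\tfrac7{10}\cN-C\cR+2\int_\Ga B\,\om_s\cdot f.
\end{equation}

To treat the term that is linear in $f$, let $\Xi=B\,(e^{i\alpha}U_s,0)$ and $G=\int_\Ga\Xi\cdot u\,ds$. Then $|G|\le C$, and by \eqref{evol}
\[
\la\dot G=-\int_\Ga\cc\,\Xi\cdot f+\int_\Ga\la a\,\Xi\cdot u_s+\la\int_\Ga\pt\Xi\cdot u.
\]
We compute the three terms up to errors $O(\cR^{1/2}\cK^{1/2})$, using Lemma \ref{lem:static}, the exponential decay of $\Xi$, and $\la+|\dot\la|+\norm{\cc f}_{L^2(\Ga)}\le C\cR^{1/2}$.
\begin{itemize}
\item We have $|1-\cc|\le\la^2s^2$ and $|r-1|\le Cp^6\le C\cL^{1/2}$. So the first term is $-\int_\Ga B\,\om_s\cdot f$.
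\item On the support of $B$, Lemma \ref{lem:chart} gives $\la a=\dot\la(2s+O(\la^2|s|^3))+O(\la^2\sqrt D)$. As $u_s=\om_s+v_s$, the second term is $4\dot\la\int_\R s^2\beta^2ds=\frac{2\pi^2}3\dot\la$.
\item In the third term, the time derivative of $B$ is supported in $|s|\ge1/(2\la)$ and is negligible. What remains is $\la\dot\alpha\int_\Ga B\,(ie^{i\alpha}U_s,0)\cdot(\om+v)$. Here $\om$ does not contribute, because $B\beta$ is odd, so the integral is $O(\cL^{1/2})$. The definition of $\alpha$, \eqref{evol} and an integration by parts give $\la|\dot\alpha|\le C\cR^{1/2}$. So the third term is part of the error.
\end{itemize}
Inserting this into \eqref{A} and using Young's inequality, we obtain
\[
A\ge\tfrac12\cN-C\cR-2\la\dot G+\tfrac{4\pi^2}3\dot\la.
\]
Since $A=-4\pi^2\dot\la+O(\la^2)$, this means that
\[
\cN\le\frac d{d\tau}\Big(4G-\frac{32\pi^2}3\log\la\Big)+C\cR.
\]
The claim follows by integration, as $\int\cR\,d\tau=\int(1+D)\,dt\le C$.
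\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:height}]
We use Stampacchia's truncation method. Let
\[
\xi=(\mu-z-2^j|y|)_+\ \text{ on }S,\qquad H=4^j\int_\Ga\xi^2\,dy,
\]
so that $H(\tau')=0$. Since $z\ge0$, the support of $\xi$ lies in $\{|y|\le\la\}\subset Q_{1/\la}$. There $\rho$, $\la$ and $2^{-j}$ are comparable by \eqref{Ij}, and $|\na(2^j|y|)|\le C\la$. In particular $H$ is comparable to $\int_\Ga\xi^2ds$. Lemma \ref{lem:static} gives $\int_\Ga\xi_s^2\,ds\le C\cK$, and hence
\begin{equation}\label{sup}
\sup_\Ga\xi\le CH^{1/4}\cK^{1/4}.
\end{equation}
The last component of $f$ is $z_\nu+q'(z)|\na F|^{-2}\partial_\nu(F(u))$. So \eqref{evol} yields
\[
\frac{dH}{d\tau}=2\cdot4^j\la\int_\Ga\rho\,\xi\Big(z_\nu+\frac{q'(z)}{|\na F|^2}\,\partial_\nu(F(u))-\rho a^\perp z_s\Big)ds.
\]
For the first term we use that $z$ is harmonic:
\[
\int_\Ga\rho\xi z_\nu=\int_S\na(\rho\xi)\cdot\na z\le\int_{\{\xi>0\}}\rho\big(-|\na z|^2+C\la|\na z|\big)\le C\la^2.
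\]
For the second term, $|q'(z)|\le C\mu^5$ on the support of $\xi$. Moreover $F(u)$ vanishes on $\pSi$ and $|\Delta_gF(u)|\le C|du|_g^2$, so \eqref{kato} gives $\int_\Ga|\partial_\nu(F(u))|\,ds\le C$. In the third term, $|a^\perp|\le Ce^{-c/\la}\sqrt D$ by Lemma \ref{lem:chart}, and $\norm{z_s}^2_{L^2(\Ga_{1/\la})}\le C\cK$. Together with \eqref{sup}, these bounds give
\[
\frac{dH}{d\tau}\le C2^{-j}(1+\cK)+C\mu^5H^{1/4}\cK^{1/4}.
\]
Let $d=\tau''-\tau'$ and $\bar H=\max_{[\tau',\tau'']}H$. By \eqref{Ij} and H\"older's inequality,
\[
\bar H\le C2^{-j}(1+d)+C\mu^5\bar H^{1/4}d^{3/4}.
\]
Since $2^{-j}\le C\mu^{20/3}$, it follows that $\bar H\le C\mu^{20/3}(1+d)$. The claim now follows from \eqref{sup} at time $\tau''$.
\end{proof}

\end{document}
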